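\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\thr}{\operatorname{th}}
\renewcommand{\bar}{\overline}

\title[The Threshold For A Given Orientation Of A Hamilton Cycle]{The Semi-Degree Threshold For A Given Orientation Of A Hamilton Cycle In Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use linear programming duality to determine asymptotically the minimum semi-degree which forces a given orientation~$C$ of a Hamilton cycle in an oriented graph on~$n$ vertices, for every~$C$ whose anti-directed subpaths have length~$o(n)$. The threshold ranges from~$n/3$ to~$3n/8$ and is given by an explicit formula, which fails if~$o(n)$ is replaced by any linear function. This refines theorems of Kelly and of Wang, Wang and Zhang.
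\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A digraph is an \emph{oriented graph} if it has no loops and any two vertices are joined by at most one edge. The \emph{minimum semi-degree}~$\delta^0(G)$ of a digraph~$G$ is the smallest of all its indegrees and outdegrees. An orientation of a path or cycle is \emph{directed} if all edges point the same way, and \emph{anti-directed} if their directions alternate.

Ghouila-Houri~\cite{GH} extended Dirac's theorem by showing that a digraph on~$n$ vertices with minimum semi-degree at least~$n/2$ has a directed Hamilton cycle. In digraphs it hardly matters which orientation we ask for. For large~$n$, DeBiasio and Molla~\cite{DM} proved that $n/2+1$ is the right bound for the anti-directed Hamilton cycle, and DeBiasio, K\"uhn, Molla, Osthus and Taylor~\cite{DKMOT} proved that~$n/2$ suffices for all the others.

For directed Hamilton cycles in oriented graphs the constant drops to~$3/8$. The lower bound is due to H\"aggkvist~\cite{H}. It was matched approximately by Kelly, K\"uhn and Osthus~\cite{KelKO}, and then Keevash, K\"uhn and Osthus~\cite{KeeKO} obtained the exact bound $(3n-4)/8$ for large~$n$. H\"aggkvist and Thomason~\cite{HT} showed that $(5/12+o(1))n$ forces all orientations, and Kelly proved their conjecture that~$5/12$ can be replaced by~$3/8$.

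\begin{theorem}[Kelly \cite{K}]\label{thm:kelly}
Given $\alpha>0$, if~$n$ is sufficiently large then all orientations of the $n$-cycle appear in each oriented graph~$G$ on~$n$ vertices with $\delta^0(G)\ge(3/8+\alpha)n$.
\end{theorem}

The error term has recently been removed.

\begin{theorem}[Wang, Wang and Zhang \cite{WWZ}]\label{thm:wwz}
If~$n$ is sufficiently large then all orientations of the $n$-cycle appear in each oriented graph~$G$ on~$n$ vertices with $\delta^0(G)\ge(3n-1)/8$.
\end{theorem}

They also showed that this is sharp for orientations with a sufficiently long anti-directed subpath, and that $(3n-4)/8$ is enough for nearly directed orientations. These are very special orientations, so one would like to know what happens for the rest. Given an orientation~$C$ of the $n$-cycle, let its \emph{threshold}~$\thr(C)$ be the least integer such that every oriented graph~$G$ on~$n$ vertices with $\delta^0(G)\ge\thr(C)$ contains~$C$.

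A \emph{turn} is an anti-directed path of length~2 (a neutral pair in the sense of~\cite{K}, or its reverse). A \emph{$(p,t)$-packing} of an oriented path or cycle is a collection of edge-disjoint subpaths consisting of~$p$ turns and~$t$ directed paths of length~3. Define
\[
\tau(C):=\min\,\max\left\{\frac n3,\ \frac{n-p-t}{2},\ \frac{3(n-p)}{8}\right\},
\]
where the minimum is over all $(p,t)$-packings of~$C$. Every path of length~3 is directed or contains a turn, so there is a packing with $p+t=\lfloor n/3\rfloor$. Hence $n/3\le\tau(C)\le3n/8$ for $n\ge8$. Let~$a(C)$ be the largest number of edges of~$C$ which can be covered by two anti-directed subpaths. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is an~$n_0$ such that the following hold for every orientation~$C$ of a cycle on $n\ge n_0$ vertices.
\begin{itemize}
\item[(i)] Every oriented graph~$G$ on~$n$ vertices with
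\[
\delta^0(G)\ge\max\left\{\tau(C),\ \frac n3+\frac{a(C)}{12}\right\}+\alpha n
\]
contains~$C$.
\item[(ii)] Some oriented graph~$G$ on~$n$ vertices with $\delta^0(G)\ge\tau(C)-4$ does not contain~$C$.
\end{itemize}
In particular, if all anti-directed subpaths of~$C$ have length~$o(n)$ then
\[
\thr(C)=\tau(C)+o(n).
\]
\end{theorem}

The condition in the last sentence is best possible: Proposition~\ref{prop:long} shows that for each fixed $\lambda>0$ the formula fails for some~$C$ with $a(C)\le\lambda n$. Theorem~\ref{thm:main} does still determine the threshold asymptotically whenever $a(C)\le12\tau(C)-4n+o(n)$. We leave open the problem of finding it for the remaining orientations.

\subsection{Robust Expansion}

The bound~$3n/8$ is the point above which oriented graphs are robust outexpanders. Taylor~\cite{T} extended Theorem~\ref{thm:kelly} to all robust outexpanders of linear minimum semi-degree, and DeBiasio~\cite{D} has reproved this without the Regularity lemma. Ara\'ujo, Santos and Stein~\cite{ASS} showed that the degree condition of Theorem~\ref{thm:kelly} also forces all spanning oriented trees of bounded degree. Theorem~\ref{thm:wwz} is proved by combining Taylor's theorem with an analysis of graphs close to H\"aggkvist's example. The graphs in Theorem~\ref{thm:main} need not be expanders, nor close to that example, and every collection of disjoint directed cycles in them may miss linearly many vertices. So we need a different approach.

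\subsection{Extremal Examples}

Our main example is an unbalanced variant of the constructions in~\cite{H} and~\cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose first that $\tau(C)=n/3$. Up to rotation,~$C$ has at most one homomorphism to the directed triangle. So if a blow-up of this triangle on~$n$ vertices contains~$C$, then its three class sizes are determined by~$C$. We can choose different sizes, all at least $\lfloor n/3\rfloor-1$.

Now suppose that $\tau(C)>n/3$, and let~$q$ be the largest integer with $3q+1<\tau(C)$. Take disjoint sets $Z,W,X_1,X_2,Y$, in this cyclic order, with
\[
|W|=|Y|=2q+1,\qquad |X_1|=|X_2|=q,\qquad |Z|=n-6q-2\ge2q.
\]
Add all edges from each set to the next two, and put regular tournaments on~$W$ and~$Y$. The resulting oriented graph has minimum semi-degree at least $3q\ge\tau(C)-4$.

Suppose it contains~$C$. The vertices of~$Z$ cut~$C$ into~$|Z|$ edge-disjoint paths. Each of these which is not directed contains a turn. Each which is directed has length at least~3 and meets $X_1\cup X_2$. So~$C$ has a $(p,t)$-packing with $p+t=n-6q-2$ and $t\le2q$. This gives $\tau(C)\le\max\{n/3,3q+1\}$, a contradiction.
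\end{proof}

\begin{proposition}\label{prop:long}
There is a constant $c>0$ such that for every $0<\lambda\le1$ there are arbitrarily large~$n$ and orientations~$C$ of the $n$-cycle with $a(C)\le\lambda n$, $\tau(C)=n/3$ and $\thr(C)\ge(1/3+c\lambda^2)n$.
\end{proposition}

\begin{proof}
Let $s:=\lceil s_0/\lambda\rceil$ for a large absolute constant~$s_0$, let~$q$ be large and put $g:=(s+1)q$ and $\delta:=s^2q+g$. Take disjoint sets with $|W|=2g+1$, $|X|=|Z|=s^2q$ and $|Y|=\delta-q$, and add all edges from~$W$ to~$X$, from~$X$ to~$Y$, from~$Y$ to~$Z$ and from~$Z$ to~$W$. Put a regular tournament on~$W$. On~$Y$ put a blow-up of the directed triangle with classes $Y_0,Y_1,Y_2$, where $|Y_1|=|Y_2|=g$. Choose $X'\subseteq X$ and $Z'\subseteq Z$ of size~$sq$, and divide each of $X,Z,X',Z'$ into~$s$ equal parts $X_i,Z_i,X_i',Z_i'$. For each~$i$ add all edges from~$X_i$ to~$Z_i'$ and from~$X_i'$ to~$Z_i$. Direct all other pairs between~$X$ and~$Z$ towards~$X$.

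Each vertex of $X\cup Z$ lies on at least~$q$ and at most~$g$ edges directed from~$X$ to~$Z$. It follows that the resulting oriented graph~$G$ has $\delta^0(G)\ge\delta$. Its order is $n=3\delta-q+1$, so $\delta\ge n/3+n/(20s^2)$. The set $U:=W\cup X'\cup Z'\cup Y_1\cup Y_2$ has size~$O(n/s)$, and all edges of $G-U$ follow the directed triangle~$XYZ$.

Let~$C$ consist of an anti-directed path~$Q$ of length $\lfloor\lambda n/2\rfloor$ and a path repeating the pattern forward, forward, backward. Then $a(C)\le\lambda n$. Also $\tau(C)=n/3$, as~$C$ has at least~$n/3$ edge-disjoint turns. Suppose that $C\subseteq G$. Any nine consecutive vertices outside $V(Q)\cup U$ include exactly three from~$Y$. Since~$Q$ is anti-directed, either all its edges go from $W\cup Z$ to $W\cup X$, or all go from $X\cup Y$ to $Y\cup Z$. In the first case~$Q$ avoids~$Y$. In the second, each edge of $Q-U$ has exactly one end in~$Y$. Either way,~$|Y|$ differs from~$n/3$ by at least $|Q|/6-O(n/s)$. But this difference is at most~$q$, a contradiction if~$s_0$ is large enough.
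\end{proof}

\subsection{Some Explicit Thresholds}

Write~$p(C)$ for the largest number of edge-disjoint turns in~$C$. This is at least the number of sinks and at most twice that number.

\begin{corollary}\label{cor:explicit}
Let~$C$ be an orientation of the $n$-cycle.
\begin{itemize}
\item[(i)] If $p(C)\le n/13$ then $\thr(C)=3(n-p(C))/8+o(n)$.
\item[(ii)] If $p(C)\ge n/6$ and $a(C)=o(n)$ then $\thr(C)=n/3+o(n)$.
\item[(iii)] If all maximal directed subpaths of~$C$ have the same length $b\ge2$, where $2b\mid n$, then $\thr(C)=\theta_bn+o(n)$, where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
b&2,3,4,5,6,8,9&7&10&b\ge11\\ \hline
\theta_b&1/3&33/98&12/35&3(b-1)/(8b)
\end{array}
\]
\end{itemize}
The constants~$1/13$ and~$1/6$ are best possible.
\end{corollary}

\begin{proof}
(i) Take $p=p(C)$ edge-disjoint turns. The remaining edges contain $t\ge(n-4p-2)/3$ edge-disjoint paths of length~3, all directed by the maximality of~$p$. Also $a(C)\le2p+2$. So both $(n-p-t)/2$ and $n/3+a(C)/12$ are at most $n/3+p/6+1\le3(n-p)/8+1$.

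(ii) Starting at a random vertex, take $\lfloor n/3\rfloor$ consecutive paths of length~3. The middle vertices of edge-disjoint turns are non-adjacent, so in expectation at least $2p(C)/3-O(1)\ge n/9-O(1)$ of these paths contain a turn. Hence $\tau(C)=n/3+O(1)$.

(iii) Let~$s$ be the number of maximal directed subpaths, so $p(C)=s$. If $b\not\equiv1\pmod3$ then there is a packing with $p=s$ and $p+t\ge n/3$, and so $\tau(C)=\max\{n/3,3(n-s)/8\}$. Now suppose, more generally than we need, that the~$s$ lengths all lie in $\{4,7,10,\dots\}$. A maximal directed subpath loses one of its paths of length~3 precisely when we use the turns at both of its ends. So for given~$p$ the largest value of $p+t$ is $(n-s)/3+\min\{p,s-p\}$, and
\[
\tau(C)=\min_{s/2\le p\le s}\max\left\{\frac n3,\ \frac{n-s}3+\frac p2,\ \frac{3(n-p)}8\right\}.
\]
The last two terms agree at $p=(n+8s)/21$. Up to~$O(1)$, therefore,~$\tau(C)$ equals $3(n-s)/8$ if $s\le n/13$, equals $(5n-2s)/14$ if $n/13\le s\le n/6$, and equals~$n/3$ if $s\ge n/6$. This gives~(iii) and the final statement.
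\end{proof}

\subsection{Overview of the Proof}

As in~\cite{K}, we look for a homomorphism from most of~$C$ to a reduced oriented graph~$R$ which uses all clusters about equally often, and we build it by mapping sections of~$C$ independently at random. Kelly winds each section around a Hamilton cycle of~$R$. We have no such cycle, so we obtain the right probability distribution from duality. It suffices to show that, for every weighting of~$V(R)$, some homomorphism has at least the average weight. If some directed cycle has at least the average weight then we wind around it. Otherwise we show in Section~\ref{sec:hub} that the heaviest vertex lies in a heavy \emph{hub}, consisting of a directed triangle through the vertex and a directed cycle in each of its two neighbourhoods. This is the heart of the proof. In Section~\ref{sec:approx} we use a $(p,t)$-packing to map~$C$ to the hub in the right proportions.

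The vertices left over are dealt with in Section~\ref{sec:prep} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorber relies on Kelly's idea of reassigning the middle vertices of turns. Absorbing by exchanging embedded vertices also appears in~\cite{BMPP}. The four-set partition in Section~\ref{sec:barriers} is the one used to prove expansion in~\cite{KeeKO,KelKO}, and separation arguments of the above kind are familiar from matching problems (see e.g.~\cite{KM}).

\section{Notation}\label{sec:notation}

The edge~$xy$ has \emph{tail}~$x$ and \emph{head}~$y$. We write~$|G|$ for the number of vertices of~$G$, and $N^+(x)$ and $N^-(x)$ for the out- and inneighbourhood of~$x$. For a vertex set~$U$ let $N^\pm(U):=\bigcup_{x\in U}N^\pm(x)$, and let~$\bar U$ be the complement of~$U$. A $U$-$U'$ edge has its tail in~$U$ and its head in~$U'$.

Paths and cycles may have any orientation unless we say otherwise. A vertex of degree~2 on a path or cycle is \emph{turning} if it is a sink or a source, and \emph{passing} otherwise. We define~$a(P)$ for paths as for cycles. The \emph{load} of a vertex under a homomorphism is its number of preimages. To \emph{wind} a path around a directed cycle~$\Gamma$ is to take the homomorphism to~$\Gamma$ which sends the first vertex to a uniformly random vertex of~$\Gamma$. Every vertex then has a uniformly distributed image.

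Given a real function~$f$ on the vertices of a digraph, the \emph{weight}~$f(U)$ of a set, edge, walk or cycle~$U$ is the sum of~$f$ over its vertices. The \emph{mean weight} of a cycle~$\Gamma$ is $\hat f(\Gamma):=f(\Gamma)/|\Gamma|$. A \emph{flow}~$\phi$ is a non-negative function on the edges. We write $\phi^+(v)$ and $\phi^-(v)$ for its totals on the edges leaving and entering~$v$, and $\phi(U,U')$ for its total on the $U$-$U'$ edges. A flow with $\phi^+=\phi^-$ is a \emph{circulation}. Every circulation is a non-negative combination of directed cycles.

In a hierarchy such as $\gamma\ll\beta\ll\alpha$, each constant is positive and sufficiently small in terms of those to its right. We ignore rounding where it does not matter.

\section{The Diregularity lemma}\label{sec:regularity}

We use the degree form of the Diregularity lemma of Alon and Shapira~\cite{AS}, together with the lemma of Kelly, K\"uhn and Osthus~\cite{KelKO} which makes the reduced digraph oriented (both are stated in~\cite[Section~3]{K}). We need only the following consequence.

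\begin{lemma}\label{lem:reg}
For every $\eps>0$ there are~$M$ and~$n_0$ such that the following holds whenever $2\eps\le d\le1$. Every oriented graph~$G$ on $n\ge n_0$ vertices has a vertex partition $V_0,V_1,\dots,V_k$ with $k\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|=:m$, and there is an oriented graph~$R$ on $\{1,\dots,k\}$ with $\delta^0(R)\ge(\delta^0(G)/n-3\eps-d)k$, such that every edge~$ij$ of~$R$ has the following property.
\begin{itemize}
\item[(R)] If $U\subseteq V_j$ and $|U|>\eps m$ then all but at most~$\eps m$ vertices of~$V_i$ have at least $d|U|/2$ outneighbours in~$U$. The same holds for inneighbours, with~$i$ and~$j$ interchanged.
\end{itemize}
\end{lemma}

We call $V_1,\dots,V_k$ the \emph{clusters}. Paths can be embedded into them greedily.

\begin{lemma}\label{lem:greedy}
In the setting of Lemma~\ref{lem:reg}, suppose that $1/m\ll\eps\ll\rho,d$. Let~$h$ be a homomorphism from a path $P=v_1\dots v_\ell$ to~$R$, where $\ell\ge2$. Let $U_i\subseteq V_i$ satisfy $|U_i|\ge|h^{-1}(i)|+2\rho m$ for all $i\in V(R)$, and let $I\subseteq U_{h(v_1)}$ and $I'\subseteq U_{h(v_\ell)}$ have size at least~$2\rho m$. Then $G[\bigcup U_i]$ contains a copy of~$P$ which starts in~$I$ and ends in~$I'$.
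\end{lemma}

\begin{proof}
Reserve~$\rho m$ vertices of~$I'$ and call them available for~$v_\ell$. For $j<\ell$ the unused, unreserved vertices of~$U_{h(v_j)}$ are available for~$v_j$. There are always at least~$\rho m$ of these. Embed $v_1,v_2,\dots$ in turn, so that for $j<\ell$ the image of~$v_j$ has at least $d\rho m/2$ neighbours of the required kind available for~$v_{j+1}$. By~(R) this excludes at most~$\eps m$ of the at least $d\rho m/2$ candidates for~$v_j$.
\end{proof}

\section{Barriers and Connecting Walks}\label{sec:barriers}

Throughout Sections~\ref{sec:barriers}--\ref{sec:approx}, $R$ is an oriented graph with a vertex set~$V$ of size~$k$, and~$\delta$ is an integer with
\[
k/3<\delta\le\delta^0(R).
\]
We put $\kappa:=3\delta-k>0$. An initial or terminal strong component of~$R$ has more than $2\delta>k/2$ vertices, so~$R$ is strongly connected.

A \emph{barrier} is a pair $(S,T)$ of distinct subsets of~$V$ with $N^+(S)\subseteq T$ and $|S|\ge|T|$. Given a barrier we write
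\[
W:=S\cap T,\qquad X:=T\sm S,\qquad Y:=\bar S\cap\bar T,\qquad Z:=S\sm T
\]
and denote the sizes of these sets by $w,x,y,z$. We also put
\[
D:=|S|-|T|=z-x\qquad\text{and}\qquad r:=\kappa+D.
\]
If all edges of~$R$ are reversed then $(\bar T,\bar S)$ becomes a barrier, with~$W$ and~$Y$ interchanged. We refer to this symmetry as \emph{reversal}.

\begin{lemma}\label{lem:barrier}
For every barrier we have
\[
z\le\delta-\kappa,\qquad w,x,y\le\delta-r\qquad\text{and}\qquad D\le k-8\delta/3.
\]
Moreover, each of $S,T,\bar S,\bar T$ has at least~$\delta$ and fewer than~$2\delta$ vertices.
\end{lemma}

\begin{proof}
The set~$Z$ is non-empty and independent, so $z\le k-2\delta=\delta-\kappa$ and $x\le\delta-r$. A vertex of~$Z$ has its outneighbours in~$T$ and its inneighbours in~$\bar S$. Hence $\delta\le|T|\le|S|\le k-\delta<2\delta$, which gives the last statement and shows that~$W$ is non-empty. Some vertex of~$W$ has at most~$w/2$ outneighbours in~$W$, so $w+2x\ge2\delta$. As $k=w+y+2x+D$, we get $y\le k-2\delta-D=\delta-r$. By reversal $w\le\delta-r$. Thus $k\le4(k-2\delta-D)+D$, which is the bound on~$D$.
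\end{proof}

Consider the finest partition of~$E(R)$ in which edges with a common head, and edges with a common tail, lie in the same \emph{class}. Each class has at least~$\delta$ tails, so there are at most two classes. If there are two then we call~$R$ \emph{split}. In this case we number them so that class~0 has tails~$S$ and heads~$T$, class~1 has tails~$\bar S$ and heads~$\bar T$, and $|S|\ge|T|$. Since~$R$ is connected, $(S,T)$ is a barrier. As $w,x,y,z<\delta$, a split graph has the following property.
\begin{itemize}
\item[($*$)] Every outneighbourhood lies in $W\cup X$ or in $Y\cup Z$, and every inneighbourhood lies in $W\cup Z$ or in $X\cup Y$. In each case it meets both sets in the union.
\end{itemize}
Once an endvertex of a path is mapped to~$u$, the class of the image of its end edge is determined. We say that~$u$ \emph{dictates} this class.

\begin{lemma}\label{lem:connect}
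Let $P=v_0\dots v_\ell$ be a path with $\ell\ge K:=2^{k+2}$ and let $u,u'\in V$. There is a homomorphism $P\to R$ with $v_0\mapsto u$ and $v_\ell\mapsto u'$, unless~$R$ is split,~$P$ is anti-directed and~$u$ and~$u'$ dictate different classes.
\end{lemma}

\begin{proof}
As~$R$ is strongly connected, it has a circulation~$\pi$ which is positive on every edge. Let $U_0:=\{u\}$ and let~$U_{i+1}$ be $N^+(U_i)$ or $N^-(U_i)$, according to the direction of the edge between~$v_i$ and~$v_{i+1}$. We must show that $u'\in U_\ell$. We have $\pi^+(U_{i+1})\ge\pi^+(U_i)$, and equality implies that the edges leading from~$U_i$ to~$U_{i+1}$ in this step form a union of classes. Equality holds at least once in any~$2^k$ consecutive steps. So if~$R$ is not split then $U_\ell=V$.

Suppose that~$R$ is split. If~$U_i$ meets~$W$ then by~($*$) so do all later sets, and hence $W\subseteq U_j$ for all $j\ge i+2^k$. The same is true of~$Y$. Assume that~$u$ dictates class~0, the other case being similar. Then~$U_1$ meets~$W$, so $W\subseteq U_{\ell-1}$. By~($*$) we are done if~$u'$ also dictates class~0.

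If the dictated classes differ then~$P$ has a passing vertex~$v_j$. By reading~$P$ from the other end at the outset if necessary, we may assume that $j\le\ell/2$. By~($*$) we can map $v_1,\dots,v_{j-1}$ to~$W$, then~$v_j$ to $X\cup Z$ and~$v_{j+1}$ to~$Y$. Hence $Y\subseteq U_{\ell-1}$, and again $u'\in U_\ell$.
\end{proof}

In a split graph the image of an anti-directed path lies in a single class. The next lemma will tell us which classes to use for the long anti-directed subpaths of~$C$. For $f\colon V\to\mathbb R$ let~$e_i(f)$ be the largest weight of an edge in class~$i$.

\begin{lemma}\label{lem:labels}
Suppose that~$R$ is split. Consider a finite family of positive numbers with sum at most~$k$, in which any one or two members have sum at most~$4\kappa$. Then the members can be labelled~$0$ or~$1$, with up to two labels prescribed in advance, so that the sums~$a_0$ and~$a_1$ of the members with each label satisfy
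\begin{equation}\label{eq:labels}
a_0e_0(f)+a_1e_1(f)\ge2f(V)
\end{equation}
whenever $f(V)\le0$ and no directed cycle has positive weight.
\end{lemma}

\begin{proof}
The bipartite graph of $Z$-$X$ edges has minimum degree at least $\delta-w\ge\kappa$. Counting the neighbours of a vertex in~$Z$ gives $z\ge x\ge2\delta-w-y\ge2\kappa$. So by K\"onig's theorem this graph has a matching of size~$2\kappa$. Since $z\ge2\kappa+D$ and $\delta-x\ge D$, we can greedily add~$D$ disjoint $Z$-$W$ edges. Call the resulting matching~$\mathcal M$.

In $R-V(\mathcal M)$ view each class as a bipartite graph between tails and heads. For class~0 both sides have size $w+z-2\kappa-2D$, and their minimum degrees sum to at least $2\delta-4\kappa-3D$. For class~1 both sides have size $y+z-2\kappa-D$, and their minimum degrees sum to at least $2\delta-4\kappa-D$. By Lemma~\ref{lem:barrier} the sum is at least the size in each case, so both graphs have perfect matchings by Hall's theorem. Together these form disjoint directed cycles covering $R-V(\mathcal M)$, with $|T|-2\kappa-D$ edges in class~0 and $|\bar S|-2\kappa$ in class~1. Bounding the weight of these cycles by zero, or else edge by edge, we get
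\[
f(V)\le(2\kappa+D)e_0(f),\qquad 2f(V)\le(|S|+2\kappa)e_0(f)+(|\bar S|-2\kappa)e_1(f).
\]
The set~$\mathcal F$ of pairs $(a_0,a_1)$ satisfying~\eqref{eq:labels} for all the relevant~$f$ is convex and contains $(0,0)$. We have shown that it contains $(4\kappa+2D,0)$ and $(|S|+2\kappa,|\bar S|-2\kappa)$. By reversal it contains $(0,4\kappa+2D)$ and $(|T|-2\kappa,|\bar T|+2\kappa)$.

Put $b_0:=|S|-2\kappa$ and $b_1:=|\bar S|-2\kappa$. These are positive, since $D\ge0$ implies $\kappa\le k/8$. Now~$\mathcal F$ contains the pentagon with vertices $(0,0)$, $(4\kappa,0)$, $(b_0+4\kappa,b_1)$, $(b_0,b_1+4\kappa)$ and $(0,4\kappa)$, which is given by
\[
a_0,a_1\ge0,\qquad a_0+a_1\le k,\qquad -4\kappa b_0\le b_1a_0-b_0a_1\le4\kappa b_1.
\]
The members with prescribed labels give a point of this pentagon. Add the others one at a time, using label~0 if currently $b_1a_0-b_0a_1\le0$ and label~1 otherwise. We never leave the pentagon.
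\end{proof}

\section{Finding a Heavy Hub}\label{sec:hub}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:hub}
Let $f\colon V\to\mathbb R$ be such that $f(V)>0$ but no directed cycle has positive weight, and let~$v^*$ be a vertex of largest weight. Then there are a directed triangle~$\Delta$ through~$v^*$ and directed cycles~$\Gamma^+$ in $N^+(v^*)$ and~$\Gamma^-$ in $N^-(v^*)$ such that, with $F:=\hat f(\Gamma^+)+\hat f(\Gamma^-)+2f(\Delta)$,
\[
f(V)\le qf(v^*)+(\kappa+q)F\qquad\text{for all }q\ge k-8\delta/3.
\]
Moreover, if~$R$ is split then the edges entering~$v^*$ and the edges leaving~$v^*$ lie in different classes.
\end{lemma}

We may assume that $f(v^*)=1$.

\subsection{Finding a Barrier}

Let~$g(v)$ be the largest weight of a directed walk starting at~$v$. This is finite, and $g(u)-f(u)\ge g(v)$ for every edge~$uv$. Add a constant to~$g$ so that $g(v^*)=1$. For real~$s$ put
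\[
S_s:=\{v:g(v)-f(v)\le s\},\quad T_s:=\{v:g(v)\le s\},\quad D_s:=|S_s|-|T_s|.
\]
Then $N^+(S_s)\subseteq T_s$, and $S_s\subseteq T_{s+1}$ because $f\le1$. Since $\int_{\mathbb R}D_s\,ds=f(V)>0$, we can fix $s\in[0,1)$ with $\sum_{j\in\mathbb Z}D_{s+j}>0$. Note that $v^*\in S_s\sm T_s$.

Choose~$i$ with $D_{s+i}>0$ and consider the barrier $(S_{s+i},T_{s+i})$. Suppose that $j\ne i$ and $S_{s+j}\sm T_{s+j}\ne\emptyset$. Then $|T_{s+j}|,|\bar{S_{s+j}}|\ge\delta$. If $j<i$ then $S_{s+j}\subseteq W$, and if $j>i$ then $\bar{T_{s+j}}\subseteq Y$. In both cases Lemma~\ref{lem:barrier} gives $D_{s+j}\le-r<-D_{s+i}$. It follows first that~$D_{s+i}$ is the only positive term of our sum, and then that $i=0$. Thus $(S_s,T_s)$ is a barrier with $D_s>0$.

As $|T_s|<2\delta$, any two vertices of~$S_s$ have a common outneighbour. So the edges with tails in~$S_s$ all lie in one class. If the edges entering~$v^*$ lie in this class too, then it has at least $|S_s|+|N^-(v^*)|\ge2\delta$ tails, and~$R$ is not split. This proves the last statement of the lemma.

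Fix $A\subseteq N^+(v^*)$ and $B\subseteq N^-(v^*)$ with $|A|=|B|=\delta$. Among all pairs $(S,T)$ with
\[
N^+(S)\cup A\subseteq T\qquad\text{and}\qquad S\cap B=\emptyset,
\]
choose one with $|S|-|T|$ as large as possible. Since $(S_s,T_s)$ is a candidate, we obtain a barrier with $D>0$. From now on the notation of Section~\ref{sec:barriers} refers to this barrier. Reversal preserves this set-up, interchanging~$A$ and~$B$.

\subsection{Constructing the Flows}

Every $U\subseteq T\sm A$ has at least~$|U|$ inneighbours in~$S$, since otherwise $(S\sm N^-(U),T\sm U)$ would be a better pair. So by Hall's theorem there is a flow~$\phi$ on the $S$-$(T\sm A)$ edges with $\phi^-=1$ on $T\sm A$ and $\phi^+\le1$. Choose such a flow, together with a circulation~$\omega$ in $R[W\cap A]$ satisfying $\phi^++\omega^+\le1$, so that
\begin{itemize}
\item[(C1)] $\phi^+(Z)$ is as small as possible;
\item[(C2)] subject to this, $\phi^+(W\sm A)$ is as small as possible;
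\item[(C3)] subject to both, $\omega^+(V)$ is as large as possible.
\end{itemize}
For $v,v'\in S$ write $v\leadsto v'$ if there is a sequence $v=v_0,u_1,v_1,\dots,u_j,v_j=v'$, with $j\ge0$, such that $v_{i-1}u_i\in E(R)$ and $\phi(v_iu_i)>0$ for all~$i$. If $v\ne v'$ then moving a small amount of flow from each $v_iu_i$ to $v_{i-1}u_i$ increases $\phi^+(v)$, decreases $\phi^+(v')$ and changes no other value of~$\phi^\pm$.

\begin{claim}\label{cl:flow}
The following hold.
\begin{itemize}
\item[(a)] $\phi^++\omega^+=1$ on $W\cap A$, and $\omega^+(V)\ge r$.
\item[(b)] If $v\in W$ and $\phi^+(v)<1$ then $|N^+(v)\sm A|\le\phi^+(W)$.
\item[(c)] $\phi^+(Z)+\phi(Z,X)\le\delta-y-r$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Suppose that $\phi^+(v)+\omega^+(v)<1$ for some $v\in W\cap A$, and let $I:=\{v':v\leadsto v'\}$. By (C1) and~(C2) we have $I\subseteq W\cap A$. The vertices of $N^+(I)\sm A$ receive flow only from~$I$, so there are at most $\phi^+(I)<|I|$ of them. Thus each vertex of~$I$ has fewer than $|A\sm I|+|I|=\delta$ outneighbours outside~$I$, and so~$R[I]$ contains a directed cycle. By moving small amounts of flow we can make $\phi^++\omega^+<1$ throughout~$I$. We can then increase~$\omega$ along the cycle, contradicting~(C3).

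The sets $W\sm A$, $Z$, $A$ and~$B$ are disjoint, so $|W\sm A|\le k-2\delta-z$. Hence
\[
\omega^+(V)\ge|W\cap A|-|T\sm A|=\delta-x-|W\sm A|\ge r.
\]

(b) Let~$J$ be the set of $v\in W$ such that $v\leadsto v'$ for some $v'\in Z$. Since $\omega=0$ is always allowed, (C1) implies that $\phi^+=1$ on~$J$. So the vertex in~(b) is not in~$J$, and its outneighbours in $T\sm A$ receive all their flow from~$W$.

(c) Let~$U$ be the set of vertices which receive flow under~$\phi$ from $Z\cup J$. No vertex of $W\sm J$ has an outneighbour in~$U$, so $|U|=\phi^+(Z)+|J|$. As $|J|\le|T\sm A|<w$, the set $W\sm J$ is non-empty. It contains a vertex with at most $|W'|/2$ outneighbours in $W':=W\sm(J\cup U)$. All outneighbours of this vertex lie in $T\sm U$, so
\begin{align*}
2\delta&\le|W'|+2|J\sm U|+2|X\sm U|\le|W\sm U|+|J|+2|X\sm U|\\
&=w+2x-\phi^+(Z)-|U\cap X|.
\end{align*}
Now use $\phi(Z,X)\le|U\cap X|$ and $w+2x-2\delta=\delta-y-r$.
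\end{proof}

By reversal there are a flow~$\psi$ on the $(\bar S\sm B)$-$\bar T$ edges with $\psi^+=1$ on $\bar S\sm B$, and a circulation~$\eta$ in $R[Y\cap B]$, with the corresponding properties. In particular,
\begin{equation}\label{eq:psi}
\psi^-(Z)+\psi(X,Z)\le\delta-w-r.
\end{equation}
Scale down~$\omega$ and~$\eta$ to obtain circulations~$\omega_0$ and~$\eta_0$ with $\omega_0^+(V)=\eta_0^+(V)=r$. Put $\lambda(v):=\max\{\phi^+(v),\psi^-(v)\}$ for $v\in Z$ and $\lambda(v):=1$ for $v\in V\sm Z$. On~$S$ define $\sigma:=\lambda-\phi^+$. Then $\sigma=\omega^+$ on $W\cap A$, and $\sigma(Z)\le\psi^-(Z)$.

\begin{claim}\label{cl:complete}
There is a flow $\phi_1\ge\omega_0$ on the $S$-$A$ edges with $\phi_1^+=\sigma$ on~$S$ and $\omega^+\le\phi_1^-\le1$ on~$A$.
\end{claim}

\begin{proof}
Give each $v\in S$ the supply $\sigma(v)-\omega_0^+(v)$ and each $u\in A$ the capacity $1-\omega_0^+(u)$. We first show that all the supply can be sent greedily along $S$-$A$ edges. Begin with~$Z$. Each vertex of~$Z$ has at least
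\[
\delta-|T\sm A|=r+|\bar S\sm B|\ge r+\psi^-(Z)\ge r+\sigma(Z)
\]
outneighbours in~$A$, and so these have total capacity at least~$\sigma(Z)$. Next, by Claim~\ref{cl:flow}(b) and~\eqref{eq:psi}, each $v\in W$ with $\sigma(v)>0$ has at least
\[
\delta-\phi^+(W)=\delta-w+\sigma(W)\ge\sigma(S)
\]
outneighbours in~$A$. Their capacity is at least the total supply $\sigma(S)-r$. So the greedy procedure succeeds.

Now start instead from the partial solution $\omega-\omega_0$, and extend it to a maximum one using shortest augmenting paths. The result sends all the supply, and no vertex of~$A$ receives less than it did at the start. Adding~$\omega_0$ gives~$\phi_1$.
\end{proof}

Let $\psi_1\ge\eta_0$ be the corresponding flow on the $B$-$\bar T$ edges.

\subsection{Completing the Proof of Lemma~\ref{lem:hub}}

Add a new vertex~$v^\circ$ to~$R$ with $N^+(v^\circ)=A$, $N^-(v^\circ)=B$ and $f(v^\circ)=1$. Replacing~$v^\circ$ by~$v^*$ turns a directed cycle into a closed directed walk of~$R$, so still no directed cycle has positive weight. Extend $\phi+\phi_1+\psi+\psi_1$ to a flow~$\Phi$ by setting
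\[
\Phi(v^\circ u):=1-\phi_1^-(u)\quad(u\in A),\qquad \Phi(uv^\circ):=1-\psi_1^+(u)\quad(u\in B).
\]
Then $\Phi^+=\Phi^-=\lambda$ on~$V$, so~$\Phi$ is a circulation. The flow with heads in~$T$ is exactly the flow with tails in $S\cup\{v^\circ\}$. Hence $\Phi^+(v^\circ)=|T|-\lambda(S)=\sum_{v\in V}(1-\lambda(v))-D$. As $f\le1$, it follows that
\begin{equation}\label{eq:weight}
f(V)\le D+\sum_{v\in V\cup\{v^\circ\}}\Phi^+(v)f(v).
\end{equation}

We now look for triangles in~$\Phi$. Let~$\chi$ be the restriction of $\phi+\psi$ to the $A$-$B$ edges. Considering the flow~$\phi$ into $X\cap B$ and the flow~$\psi$ out of $X\cap A$, we see that
\[
\chi(A,B)\ge|X\cap B|-\phi^+(W\sm A)-\phi(Z,X)+|X\cap A|-\psi^-(Y\sm B)-\psi(X,Z).
\]
For $u\in A$ we have
\[
\chi^+(u)\le1-\omega^+(u)=\Phi(v^\circ u)+\bigl(\phi_1^-(u)-\omega^+(u)\bigr).
\]
The terms in brackets are non-negative, and their sum is
\[
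\sigma(W\sm A)+\sigma(Z)\le|W\sm A|-\phi^+(W\sm A)+\psi^-(Z).
\]
By decreasing~$\chi$ by at most this amount in total we can ensure that $\chi^+(u)\le\Phi(v^\circ u)$ for all $u\in A$. Similarly, a further decrease of at most $|Y\sm B|-\psi^-(Y\sm B)+\phi^+(Z)$ ensures that $\chi^-(u)\le\Phi(uv^\circ)$ for all $u\in B$. Note that $|X\cap A|-|W\sm A|=\delta-w$ and $|X\cap B|-|Y\sm B|=\delta-y$. So by Claim~\ref{cl:flow}(c) and~\eqref{eq:psi} the remaining total of~$\chi$ is at least
\[
\bigl(\delta-w-\psi^-(Z)-\psi(X,Z)\bigr)+\bigl(\delta-y-\phi^+(Z)-\phi(Z,X)\bigr)\ge2r.
\]

Since $\omega_0\le\phi_1$ and $\eta_0\le\psi_1$, we can therefore write~$\Phi$ as the sum of~$\omega_0$, $\eta_0$, a non-negative combination of directed triangles through~$v^\circ$ with coefficients summing to~$2r$, and one further circulation. The last of these contributes at most zero to~\eqref{eq:weight}. Let~$\Gamma^+$ and~$\Gamma^-$ be directed cycles of largest mean weight in~$A$ and~$B$ respectively, and let~$\Delta$ be a heaviest directed triangle through~$v^*$. Then~\eqref{eq:weight} gives
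\[
0<f(V)\le D+rF=D(1+F)+\kappa F.
\]
As $F\le0$, we must have $1+F>0$. By Lemma~\ref{lem:barrier} we may thus replace~$D$ by any $q\ge k-8\delta/3$. \qed

\section{An approximate embedding lemma}\label{sec:approx}

We model a hub by the digraph~$H$ consisting of a directed triangle $c_0c_1c_2$, two further vertices~$c_+$ and~$c_-$ with a loop at each, and the edges $c_0c_+$ and $c_-c_0$. We denote the loads of a homomorphism to~$H$ by $n_0,n_1,n_2,n_+,n_-$.

\begin{lemma}\label{lem:words}
A path with a $(p,t)$-packing has a homomorphism to~$H$ with $n_0\ge p+t$, $n_1=n_2\le t$ and $n_+\le n_0-n_1$. The same holds with~$n_-$ in place of~$n_+$.
\end{lemma}

\begin{proof}
The second statement follows from the first by reversing all edges. Encode a path by a word, writing~$\mathtt f$ for a forward edge and~$\mathtt b$ for a backward edge. The pieces of a packing are then disjoint subwords $\mathtt{fb}$, $\mathtt{bf}$, $\mathtt{fff}$ and $\mathtt{bbb}$. Call a walk in~$H$ \emph{good} if it starts and ends at~$c_-$ and leaves $\{c_-,c_0\}$ only to follow $c_0c_+c_0$ or to go once around the triangle, in either direction. Each such excursion ends with its own visit to~$c_0$. So it suffices to prove the following, and then to delete the first and last vertex of the walk.

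\emph{If a word~$\mathbf w$ has a $(p,t)$-packing, then some good walk with pattern $\mathtt f\mathbf w\mathtt b$ visits~$c_0$ at least $p+t+1$ times and goes around the triangle at most~$t$ times.}

We use induction on the length of~$\mathbf w$. If the packing covers~$\mathbf w$ then we step to~$c_0$, follow each piece by a closed walk at~$c_0$, and step back to~$c_-$. Otherwise, reading the path from the other end if necessary, we may assume that some~$\mathtt f$ is uncovered. Choose a $(p,t)$-packing with an uncovered~$\mathtt f$ as early as possible, and write $\mathbf w=\mathbf w_1\mathtt f\mathbf w_2$ accordingly. Let~$\mathbf w_i$ contain~$m_i$ pieces. By induction there is a good walk for $\mathtt f\mathbf w_2\mathtt b$ with at least $m_2+1$ visits to~$c_0$. It remains to find one for $\mathtt f\mathbf w_1$ with at least~$m_1$ visits.

If~$\mathbf w_1$ is empty we use the loop at~$c_-$. The word~$\mathbf w_1$ does not end with an uncovered~$\mathtt f$. Nor does it end with a piece $\mathtt{fb}$ or $\mathtt{fff}$, since we could move that piece one place to the right. So it ends with an uncovered~$\mathtt b$, or with a piece $\mathtt{bf}$ or $\mathtt{bbb}$. In each case $\mathtt f\mathbf w_1$ begins with a word $\mathtt f\mathbf w_3\mathtt b$, where~$\mathbf w_3$ contains at least $m_1-1$ pieces. Apply induction to~$\mathbf w_3$, and use the loop at~$c_-$ for any remaining letters. In total we go around the triangle at most~$t$ times.
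\end{proof}

\begin{lemma}\label{lem:approx}
Let $\xi>0$ and let~$n$ be sufficiently large in terms of~$k$ and~$\xi$. Let~$P$ be a path on~$n$ vertices with a $(p,t)$-packing such that
\[
\max\left\{\frac{n-p-t}2,\ \frac{3(n-p)}8,\ \frac n3+\frac{a(P)}{12}\right\}\le\left(\frac\delta k-\xi\right)n.
\]
Then for all $u,u'\in V$ there is a homomorphism $P\to R$ which maps the first vertex to~$u$ and the last to~$u'$, and whose loads are all at most $n/k+\xi n$.
\end{lemma}

\begin{proof}
Implicit constants in this proof may depend on~$k$. If $t>2\delta n/(3k)$, discard pieces so that $t=\lfloor2\delta n/(3k)\rfloor$. In any case we then have
\begin{equation}\label{eq:pt}
p+t\ge\left(1-\frac{2\delta}k+2\xi\right)n,\qquad p\ge\left(1-\frac{8\delta}{3k}+2\xi\right)n,\qquad t\le\frac{2\delta n}{3k}.
\end{equation}

\emph{Cutting the path.} We cut~$P$ into $O(\sqrt n)$ edge-disjoint \emph{sections}. If~$R$ is split, the \emph{long} sections are the maximal anti-directed subpaths of length at least~$\sqrt n$, and we cut the rest of~$P$ at passing vertices into \emph{short} sections of length at most~$2\sqrt n$. If~$R$ is not split, we cut all of~$P$ arbitrarily into short sections. Let~$\Lambda$ be the total length of the long sections. Let~$P'$ be the path on $n-\Lambda$ vertices formed by concatenating the short ones. It has a $(p',t')$-packing with
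\begin{equation}\label{eq:pprime}
p'\ge p-\Lambda/2-O(\sqrt n)\qquad\text{and}\qquad t\ge t'\ge t-O(\sqrt n).
\end{equation}

If~$R$ is split then $a(P)\le4\kappa n/k\le n/2$. So we can label the long sections by applying Lemma~\ref{lem:labels} to their lengths multiplied by~$k/n$. If the first or last section is long, we prescribe its label to be the class dictated by~$u$ or~$u'$ respectively. Let~$\Lambda_i$ be the total length of the sections labelled~$i$.

\emph{Finding a distribution.} Let $\mathcal K\subseteq\mathbb R^V$ be the convex hull of the vectors
\begin{equation}\label{eq:vector}
\bigl(|h^{-1}(v)|\bigr)_{v\in V}+\frac{\Lambda_0}2\mathbf 1_{e}+\frac{\Lambda_1}2\mathbf 1_{e'}.
\end{equation}
Here~$h$ is a homomorphism $P'\to R$, the edges~$e$ and~$e'$ lie in classes~0 and~1 respectively, and~$\mathbf 1_e$ is the indicator vector of the two ends of~$e$. (If~$R$ is not split then the last two terms are absent.) We claim that~$\mathcal K$ contains the constant vector~$n/k$. By the separating hyperplane theorem it suffices to find, for each $f\colon V\to\mathbb R$, a point of~$\mathcal K$ whose inner product with~$f$ is at least $nf(V)/k$. All points of~$\mathcal K$ have coordinate sum~$n$. So we may add a constant to~$f$ and assume that the largest mean weight of a directed cycle is zero.

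Suppose first that $f(V)\le0$. Wind~$P'$ around a directed cycle of weight zero, and let~$e$ and~$e'$ be as heavy as possible. The expectation of~\eqref{eq:vector} is the required point, by Lemma~\ref{lem:labels} if~$R$ is split and trivially otherwise.

Now suppose that $f(V)>0$, and take $v^*,\Delta,\Gamma^\pm$ and~$F$ from Lemma~\ref{lem:hub}. Map~$P'$ to~$H$ using Lemma~\ref{lem:words}. If~$R$ is split and the edges leaving~$v^*$ are in class~$i$, add $\Lambda/2$ to~$n_0$, add $\Lambda_i/2$ to~$n_+$ and add $\Lambda_{1-i}/2$ to~$n_-$. The five loads now sum to~$n$. Writing $N:=n_0-n_1$, we get from~\eqref{eq:pt} and~\eqref{eq:pprime} that
\begin{equation}\label{eq:loads}
n_0\ge\left(1-\frac{2\delta}k\right)n,\qquad N\ge\left(1-\frac{8\delta}{3k}\right)n,\qquad n_1=n_2\le\frac{2\delta n}{3k}.
\end{equation}
Send $c_0c_1c_2$ to~$\Delta$ with $c_0\mapsto v^*$, and wind each maximal subpath of~$P'$ mapped to~$c_\pm$ around~$\Gamma^\pm$. For the two edges in~\eqref{eq:vector} take a random edge from~$v^*$ to~$\Gamma^+$ and a random edge from~$\Gamma^-$ to~$v^*$; these lie in different classes by Lemma~\ref{lem:hub}. Taking expectations gives a point of~$\mathcal K$ whose inner product with~$f$ is
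\begin{equation}\label{eq:value}
Nf(v^*)+n_+\hat f(\Gamma^+)+n_-\hat f(\Gamma^-)+n_1f(\Delta).
\end{equation}

Put $N':=N+\kappa n/k$. By~\eqref{eq:loads} we have $n_1\le2N'$ and
\[
n_++n_-=n-3n_0+2N\le2N'.
\]
Lemma~\ref{lem:words} offers one choice of loads with $n_+\le N'$ and another with $n_-\le N'$. If neither satisfies both inequalities, then some convex combination of them has $n_+=N'$, and hence $n_-\le N'$. As~$\mathcal K$ is convex and~\eqref{eq:loads} and~\eqref{eq:value} are linear in the loads, we may assume that $n_+,n_-\le N'$. All three cycles have non-positive weight, so~\eqref{eq:value} is at least $Nf(v^*)+N'F$. By Lemma~\ref{lem:hub} with $q=Nk/n$, this is at least $nf(V)/k$. This proves the claim.

\emph{Constructing the homomorphism.} By the claim there is a probability distribution on the choices of $h,e,e'$ under which~\eqref{eq:vector} has expectation~$n/k$ in every coordinate. Map each short section according to its own independent sample of~$h$. Divide each long section with label~$i$ into at most~$k^2$ subpaths, one for each edge in class~$i$, with lengths proportional (up to rounding) to the probabilities of these edges. Map each subpath onto its edge. By Hoeffding's inequality there is an outcome in which every vertex of~$R$ has total load at most $n/k+n^{4/5}$.

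These maps need not agree at the $O(\sqrt n)$ endvertices of the sections and subpaths. Erase the images of all vertices within distance~$K$ of these endvertices. If the first or last section is short, erase its image completely. Then map the ends of~$P$ to~$u$ and~$u'$. The $O(\sqrt n)$ vertices without an image form the interiors of paths of length at least~$K$ whose ends have images. Suppose that~$R$ is split and one of these paths is anti-directed. Since sections meet at passing vertices, this path lies within a long section, and the images of both its ends dictate the label of that section. So in all cases Lemma~\ref{lem:connect} completes the homomorphism.
\end{proof}

\section{Preparations for the Proof of Theorem~\ref{thm:main}}\label{sec:prep}

In this section we construct the absorbing path.

\begin{lemma}\label{lem:absorb}
Let $1/n\ll\gamma\ll\alpha\ll1$. Let~$G$ be an oriented graph on~$n$ vertices with $\delta^0(G)\ge(1/3+\alpha)n$. Let~$C$ be an orientation of the $n$-cycle with at least~$\alpha n$ turning vertices and at least one passing vertex. Then there are a subpath~$P_0$ of~$C$ with $|P_0|\le\alpha n/100$, a set $A_0\subseteq V(G)$ of size $|P_0|-\lfloor\gamma n\rfloor$ and vertices $x_0,y_0\in A_0$ with the following property. For every $L\subseteq V(G)\sm A_0$ of size $\lfloor\gamma n\rfloor$, there is a copy of~$P_0$ from~$x_0$ to~$y_0$ in $G[A_0\cup L]$.
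\end{lemma}

Choose constants
\[
\gamma\ll\nu\ll\mu\ll1/M\ll\eps\ll\beta\ll d\ll\alpha
\]
and apply Lemma~\ref{lem:reg} to~$G$. We use the notation of Section~\ref{sec:barriers} for the resulting graph~$R$, with $\delta:=\lceil(1/3+\alpha/2)k\rceil$. For $v\in V(G)$ let $N_R^+(v)$ be the set of $i\in V(R)$ such that~$v$ has at least $dm/2$ outneighbours in~$V_i$, and define $N_R^-(v)$ similarly. Both sets have size at least~$\delta$.

\subsection{The Two Cases}

We can choose~$P_0$ with $|P_0|\le2\mu n$ so that one of the following holds.
\begin{description}
\item[Case 1] $P_0$ has a passing vertex with at least $\alpha\mu n/4$ turning vertices on each side.
\item[Case 2] $P_0$ consists of an anti-directed path of length $\alpha\mu n/4$, followed by a path containing at least $\mu n/8$ vertex-disjoint directed paths of length~3.
\end{description}
Indeed, some subpath of~$C$ on~$\mu n$ vertices contains at least $\alpha\mu n$ turning vertices. If it does not satisfy Case~1 then $\alpha\mu n/2$ of them are consecutive. Take the first passing vertex of~$C$ after these, together with the $\alpha\mu n/4$ vertices before it and the~$\mu n$ vertices after it. This path satisfies Case~1 or Case~2.

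A \emph{type} is a homomorphism to~$R$ from a turn or from a directed path of length~3. The \emph{sink type}~$iji$, for $ij\in E(R)$, maps the middle vertex of a turn to~$j$ and both ends to~$i$. The \emph{source type}~$iji$, for $ji\in E(R)$, is defined in the same way. The following types are \emph{in use}.
\begin{itemize}
\item If~$R$ is not split: all sink and source types.
\item If~$R$ is split, in Case~1: the sink and source types~$iji$ with $i\in W\cup Y$.
\item If~$R$ is split, in Case~2: the sink and source types whose edge is in class~0, and all types of directed paths.
\end{itemize}
For each type in use choose~$\nu n$ subpaths of~$P_0$ with the appropriate orientation, called the \emph{sites} of this type. We choose all sites at distance at least~$K$ from each other and from the ends of~$P_0$. There is room for this, as sinks and sources alternate and $\nu\ll\mu,1/M$.

If~$R$ is split we also require the following. In Case~1 the sites with $i\in W$ precede the given passing vertex and those with $i\in Y$ follow it. In Case~2 the turns lie inside the anti-directed part, and each directed site is separated from the previous site by a passing vertex. Lemma~\ref{lem:connect} now applies between any two consecutive sites. So there is a homomorphism $h\colon P_0\to R$ which maps each site according to its type.

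\subsection{Exchanging Vertices}

A path~$Q$ in~$G$ \emph{trades} a vertex $v\notin V(Q)$ for an inner vertex~$u$ of~$Q$ if $(V(Q)\sm\{u\})\cup\{v\}$ spans a path with the same orientation and the same first and last vertex as~$Q$. The \emph{tuples} of a type are the elements of the product of its three or four clusters. We say that $v\in V(G)$ \emph{reaches} $j\in V(R)$ if there is a type in use with the following property. For every $U\subseteq V_j$ with $|U|\ge d^2m/4$, at least a $\beta$-proportion of its tuples form paths of that type which trade~$v$ for a vertex of~$U$. Choosing the middle vertex first, we see from~(R) that
\begin{itemize}
\item[($\dagger$)] $v$ reaches~$j$ if a sink type~$iji$ with $i\in N_R^-(v)$, or a source type~$iji$ with $i\in N_R^+(v)$, is in use.
\end{itemize}
Let $J:=S\cup T$ if~$R$ is split and we are in Case~2, and let $J:=V(R)$ otherwise. Form a graph on~$J$ by joining~$j$ and~$j'$ if, for some~$i$, the types~$iji$ and~$ij'i$ are in use and are both sink types or both source types.

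\begin{claim}\label{cl:reach}
This graph is connected, and every vertex of~$G$ reaches some $j\in J$.
\end{claim}

\begin{proof}
If~$R$ is not split, this follows from the definition of the classes and~($\dagger$). So let~$R$ be split. The sets $N^+(i)$ with $i\in W$ cover~$T$ by~($*$), and they pairwise intersect since $|T|<2\delta$. Likewise the sets $N^-(i)$ with $i\in W$ cover~$S$ and pairwise intersect. Hence $S\cup T$ is connected. In Case~1 so is $\bar S\cup\bar T$, and these two sets overlap.

Let $v\in V(G)$. Since~$v$ has at least $(2/3+2\alpha)n$ neighbours and $x+z\le2(k-2\delta)<2k/3$, the set $N_R^+(v)\cup N_R^-(v)$ meets $W\cup Y$. So in Case~1 we are done by~($\dagger$). In Case~2 we are done by~($\dagger$) unless $N_R^-(v)\subseteq\bar S$ and $N_R^+(v)\subseteq\bar T$. If these inclusions hold then, as $y<\delta$ and $|\bar T|,|S|<2\delta$, we can successively choose
\begin{gather*}
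i_3\in N_R^-(v)\cap X,\qquad i_4\in N_R^+(v)\cap N^+(i_3),\\
i_2\in N^-(i_3)\cap W,\qquad i_1\in N^-(i_2)\cap N^-(i_3).
\end{gather*}
Let $U\subseteq V_{i_2}$ with $|U|\ge d^2m/4$. Consider the directed paths $u_1u_2u_3u_4$ of type $i_1i_2i_3i_4$ for which $u_2\in U$ and $u_1u_3$, $u_3v$ and~$vu_4$ are edges. Choosing $u_3,u_2,u_1,u_4$ in this order and using~(R), we see that they make up at least a $\beta$-proportion of the tuples. Each can be replaced by $u_1u_3vu_4$. So~$v$ reaches $i_2\in J$.
\end{proof}

Fix a sink type $i_0j_0i_0$ which is in use, and a spanning tree of our graph rooted at~$j_0$. We regard~$j_0$ as its own parent. For $j\in J$ let~$U_j$ be the set of vertices in~$V_j$ which reach the parent of~$j$. By~(R) and~($\dagger$) we have $|U_j|\ge(1-\eps)m$. Let~$\mathcal U$ consist of the sets~$U_j$ and all sets of the form $N^+(u)\cap N^+(u')\cap V_{j_0}$ which have size at least $d^2m/4$.

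\subsection{Finding a copy of~$P_0$}

Call a tuple \emph{valid} for a site if it forms a copy of the site and satisfies two further conditions. Firstly, each of its ends has at least $dm/2$ neighbours of the required kind in the cluster to which~$h$ maps the adjacent vertex outside the site. Secondly, if the type is $i_0j_0i_0$, its ends have at least $d^2m/4$ common outneighbours in~$V_{j_0}$. By~(R), at least a $\beta$-proportion of the tuples form copies, and the two conditions exclude a proportion of at most~$4\eps$.

Embed the sites one at a time, choosing uniformly among the valid tuples which avoid the vertices already used. As $|P_0|\le\eps m$, this last requirement excludes a further proportion of at most~$4\eps$. Suppose that~$v$ reaches~$j$ and that $U\in\mathcal U$ lies in~$V_j$. Whatever the earlier choices, each site of the relevant type trades~$v$ for a vertex of~$U$ with probability at least $\beta-8\eps\ge\beta/2$. There are $O(n^3)$ such pairs $(v,U)$. So by Chernoff's bound there is an outcome in which, for every such pair, at least $\beta\nu n/4$ embedded sites trade~$v$ for a vertex of~$U$.

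Use Lemma~\ref{lem:greedy} repeatedly to extend the sites to a copy of~$P_0$, and let~$x_0$ and~$y_0$ be its ends. \emph{Open} $\lfloor\gamma n\rfloor$ sites of type $i_0j_0i_0$ by deleting their middle vertices, and let~$A_0$ be the set of remaining vertices of the copy.

Given~$L$, assign its vertices to distinct open sites and treat them in turn. A vertex $v\in L$ reaches some $j\in J$. Trade it for a vertex of~$U_j$. Then trade that vertex for one in~$U_{j'}$, where~$j'$ is the parent of~$j$, and continue until the free vertex lies in~$U_{j_0}$. Trade once more, for a common outneighbour of the ends of the open site assigned to~$v$, and use this to close the site. Each vertex of~$L$ needs at most $k+1$ trades. Since $(k+2)\gamma n<\beta\nu n/4$, every trade can use a site which has been neither opened nor used before. This proves Lemma~\ref{lem:absorb}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

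It remains to prove~(i), and we may assume that~$\alpha$ is small. Define~$\theta$ by
\[
\theta n=\max\{\tau(C),\ n/3+a(C)/12\},
\]
so that $\delta^0(G)\ge(\theta+\alpha)n$. If $\theta\ge3/8-\alpha/2$ then we are done by Theorem~\ref{thm:kelly}. Otherwise a $(p,t)$-packing attaining~$\tau(C)$ has $p\ge\alpha n$, and $a(C)<n/2$. So~$C$ has at least~$\alpha n$ turning vertices and is not anti-directed. Choose $\gamma\ll\alpha$ and take $P_0,A_0,x_0,y_0$ from Lemma~\ref{lem:absorb}.

Let $P:=C-V(P_0)$ and $G':=G-A_0$, so that $|G'|=|P|+\lfloor\gamma n\rfloor$. Apply Lemma~\ref{lem:reg} to~$G'$ with new constants $\eps\ll d\ll\gamma$. We obtain clusters of size~$m$ and an oriented graph~$R$ on $k\le M$ vertices with
\[
\delta^0(R)\ge\delta:=\lceil(\theta+\alpha/2)k\rceil.
\]
At most $|P_0|+1$ pieces of our packing are not contained in~$P$. For the packing of~$P$ formed by the others, the maximum in Lemma~\ref{lem:approx} is therefore at most
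\[
\theta n+1\le(\delta/k-\alpha/4)|P|.
\]

Each of~$x_0$ and~$y_0$ has to be joined to one end of~$P$ by an edge with a given direction. Choose $u,u'\in V(R)$ such that~$x_0$ has at least~$m/4$ neighbours of the required kind in~$V_u$, and~$y_0$ has at least~$m/4$ in~$V_{u'}$. Lemma~\ref{lem:approx}, with $\xi\ll\gamma,1/M$, gives a homomorphism $P\to R$ which maps the corresponding ends of~$P$ to~$u$ and~$u'$ and whose loads are at most
\[
|P|/k+\xi n\le(1-\gamma/2)m.
\]
By Lemma~\ref{lem:greedy} with $\rho=\gamma/4$, there is a copy of~$P$ in~$G'$ whose ends are joined correctly to~$x_0$ and~$y_0$. It misses a set~$L$ of exactly $\lfloor\gamma n\rfloor$ vertices of~$G'$. By Lemma~\ref{lem:absorb} there is a copy of~$P_0$ from~$x_0$ to~$y_0$ with vertex set $A_0\cup L$. Together the two paths form a copy of~$C$ in~$G$. \qed

\end{document}
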